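\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\kr}{Ker}
\newcommand{\bb}{\mathbb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Infinite sums and pullbacks in algebraic Kasparov K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterated universal extensions are used to assign a length to each morphism of
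the triangulated category $kk$ of Corti\~nas--Thom. These lengths are shown to
be unbounded whenever the ground ring $k$ satisfies $k\otimes\bb Q\neq0$. It
follows that $kk$ has neither countable coproducts nor countable products, and
that its Hom-groups cannot be described by homomorphisms between two fixed
replacements. Over an arbitrary field it is proved that $kk$ is not stable
under sufficiently large matrix algebras. It is also proved that the
$\infty$-category of algebras up to polynomial homotopy does not have
pullbacks, which answers a question of Ellis and Rodr\'iguez Cirone.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $k$ is a non-zero commutative unital ring. Algebras are
associative $k$-algebras, not necessarily unital, and $\Alg_k$ is the category
they form. Unadorned tensor products are taken over $k$.

Kasparov's category $KK$ has countable coproducts, given by $c_0$-direct sums
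of $C^*$-algebras~\cite[1.12]{RS}. They are needed for homotopy colimits, for
the bootstrap class, and for the construction of the Baum--Connes assembly map
by localization~\cite{MN}. The algebraic counterpart of $KK$ is the universal
excisive, homotopy invariant and $M_\infty$-stable homology theory
   $$j:\Alg_k\to kk$$
of Corti\~nas--Thom~\cite{CT}. As far as we know, it has remained open whether
$kk$ has countable coproducts. In~\cite{CM}, for instance, compatibility with
infinite sums is imposed on homology theories as a separate hypothesis. The
aim of this paper is to settle this problem for rings and for algebras in
characteristic zero, together with the problem of pullbacks raised
in~\cite{ER}.

Our starting point is the work of Garkusha~\cite{Gar1,Gar2}. He embeds
$kk^{\rm op}$ into a compactly generated triangulated category, where all sums
exist, and computes the fibrant replacement of a representable functor by
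iterating the universal extension $JA\to TA\to A$. Thus every morphism
$A\to B$ of $kk$ comes from an honest homomorphism defined on some $J^mA$. We
call the least such $m$ the {\it length\/} of the morphism, and we use it as an
obstruction. One morphism into a product has finite length, and this restricts
how complicated its components can be.

Suppose that $k\otimes\bb Q\neq0$. This covers $k=\bb Z$ and all fields of
characteristic zero. We construct a countably generated commutative algebra $R$
and morphisms $g_n:R\to k$ of $kk$ whose lengths tend to infinity
(Theorem~\ref{unbounded}). They are obtained from tensor powers of the
isomorphism $\Omega\otimes\sigma\cong k$, which also underlies the Cancellation
Theorem of~\cite{Gar2}. Their lengths are estimated by means of cyclic
cohomology.

The main result (Theorem~\ref{main}) says that
\begin{quote}
countably many copies of $R$ have no coproduct in $kk$, and countably many
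copies of $k$ have no product in $kk$.
\end{quote}
So the defect cannot be repaired by replacing the direct sum of algebras with
some other construction. In particular, $kk$ is not the homotopy category of a
model category, although it is the homotopy category of a category of fibrant
objects~\cite{ER}. The equivariant categories $kk^G$ of~\cite{El} lack
countable coproducts as well. The usual consequence of having countable
coproducts nevertheless survives: idempotents split in $kk$
(Proposition~\ref{idem}).

Another consequence is that there are no replacements of $R$ and $k$ between
which all elements of $kk(R,k)$ become homomorphisms
(Corollary~\ref{picture}). Such descriptions exist in Kasparov
theory~\cite{Cu}, and in $kk$ for Leavitt path algebras~\cite{CM2}.

Next, let $k$ be a field of any characteristic. We show in
Theorem~\ref{card} that a morphism of length $m$ factors through a quotient
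algebra whose cardinality is at most an $m$-fold exponential of that of the
target. It follows that the corner inclusion $k\to M_Xk$ is not invertible in
$kk$ for large sets $X$, and that $j$ does not preserve large direct sums.

Finally, let $\Alg_h$ be the $\infty$-category obtained from $\Alg_k$ by
inverting the polynomial homotopy equivalences. Its $C^*$-algebraic analog has
finite limits, and this is the first step in Bunke's construction of
$KK$~\cite{Bu}. Ellis and Rodr\'iguez Cirone~\cite{ER} proved that $\Alg_k$
has no structure of a category of fibrant objects with these weak equivalences
in which the evaluation map $k[t]\to k\times k$ is a fibration (for $k$ a
domain with $KH_0(k)\neq0$). They left open whether $\Alg_h$ has pullbacks. We
prove in Theorem~\ref{pullback} that it does not, for any $k$. The reason is
again that one representing object would bound a length which is in fact
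unbounded.

The dimension of a periodic cyclic cocycle goes back to Connes~\cite{Co}. Its
behaviour under excision was estimated by Puschnigg~\cite{Pu} and
Meyer~\cite{Me}. We need only a qualitative form of such estimates, which we
prove directly. The step used for Theorem~\ref{card} is an algebraic form of
the Busby invariant~\cite{Bus}.

We should stress that Theorem~\ref{main} is proved only when
$k\otimes\bb Q\neq0$. In positive characteristic we do not decide whether
countable coproducts exist.

\section{Preliminaries}

In this section we fix notation and state the known results that will be used.

\subsection{Algebraic homotopy}

Let $k^\Delta$ be the simplicial algebra
$[n]\mapsto k[t_0,\ldots,t_n]/(1-\sum t_i)$. For a simplicial set $X$ put
$k^X=\Hom(X,k^\Delta)$. If $Y\subset X$ are finite, then $k^X\to k^Y$ is a
$k$-split surjection~\cite[3.1]{CT}. Its kernel is denoted by $k^{(X,Y)}$. We
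set
   $$\Omega=(t^2-t)k[t],\qquad\sigma=(z-1)k[z^{\pm1}].$$
For a set $S$ we write $A^{(S)}$ for the direct sum of copies of the algebra
$A$ indexed by $S$, and $M_SA$ for the algebra of finitely supported
$S\times S$-matrices. An {\it extension\/} is a $k$-split short exact sequence
of algebras.

\subsection{The triangulated category $kk$}

The objects of $kk$ are the algebras, and we omit $j$ from the notation. The
translation functor $[-1]$ is $A\mapsto\Omega A=\Omega\otimes A$. An extension
$I\to T\to A$ gives a distinguished triangle whose boundary morphism
$\partial:\Omega A\to I$ is natural for maps of extensions. We use the
following facts.

\begin{enumerate}
\item[(K1)] Every excisive, homotopy invariant and $M_\infty$-stable homology
theory on $\Alg_k$ factors through $kk$ \cite[6.6.2]{CT}. In particular, each
functor $-\otimes C$ descends to a triangulated endofunctor of $kk$.
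\item[(K2)] The category $kk$ is the localization of $\Alg_k$ at the
homomorphisms which $j$ inverts~\cite{ER}. Hence a transformation between
functors on $kk$ is natural as soon as it is natural for homomorphisms.
\item[(K3)] There are isomorphisms $\Omega\otimes\sigma\cong k$ and
$k^{(\Delta^i,\partial\Delta^i)}\cong\Omega^ik$ in $kk$. The first is the
fundamental theorem of~\cite[7.3]{CT} (see also the proof
of~\cite[9.1]{Gar2}). The second follows from excision and homotopy invariance
by induction on $i$.
\end{enumerate}

\subsection{Universal extensions and length}

Let $TA$ be the non-unital tensor algebra of $A$ and let $JA$ be the kernel of
the multiplication map $TA\to A$. Since $TA$ is contractible, the boundary
morphism $\partial_A:\Omega A\to JA$ is invertible. Define isomorphisms
$u_m:\Omega^mA\to J^mA$ by
   $$u_0=1,\qquad u_{m+1}=\partial_{J^mA}\circ\Omega u_m.$$
For an algebra $B$ and $m,r\geq0$ put
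   $$B_{m,r}=M_\infty B\otimes k^{(\sd^rS^m,*)},$$
where $\sd^rS^m$ is the $r$-fold subdivision of the simplicial $m$-sphere. The
group $kk(A,B)$ is a colimit of the sets of homotopy classes of homomorphisms
$J^mA\to B_{m,r}$. We need this in the following form.

\begin{thm}[{\cite[section~6]{CT}, \cite{Gar1}, \cite[6.1, 6.2]{Gar2}}]\label{explicit}
There are isomorphisms $v_{m,r}:B_{m,r}\to\Omega^mB$ in $kk$ with the following
property. For every $f\in kk(A,B)$ there exist $m,r\geq0$ and a homomorphism
$g:J^mA\to B_{m,r}$ such that
   \begin{equation}\label{form}
   \Omega^mf=v_{m,r}\circ g\circ u_m.
   \end{equation}
\end{thm}

\begin{defs}
The {\it length\/} of $f$ is the least $m$ for which $f$ can be written in the
form~\eqref{form}.
\end{defs}

\subsection{Periodic cyclic cohomology}

Assume that $k\otimes\bb Q\neq0$, and fix a homomorphism from $k$ to a field
$F$ of characteristic zero. We write $HC^d(A)$ for the cyclic cohomology of the
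$F$-algebra $A\otimes F$, that is, for the cohomology of Connes' complex of
cyclic cochains. The group $HP^*(A)=HP^0(A)\oplus HP^1(A)$ is the colimit of
these groups along the periodicity operator $S$.

Periodic cyclic cohomology is excisive~\cite{CQ} and homotopy
invariant~\cite{Go}. It is $M_\infty$-stable on unital algebras, and hence on
all algebras by excision. By (K1), every $f\in kk(A,B)$ induces a map
   $$f^*:HP^*(B)\to HP^*(A).$$
The loop extension gives an isomorphism $HP^*(\Omega A)\cong HP^*(A)$ of odd
degree, which is natural on $kk$ by (K2). We denote by $\tau$ the class of the
identity of $F$, a generator of $HP^*(k)\cong F$.

\section{The dimension of a periodic class}\label{sdim}

In this section and the next one $k\otimes\bb Q\neq0$.

\begin{defs}
The {\it dimension\/} $\dim\phi$ of a class $\phi\in HP^*(A)$ is the least
$d\geq0$ such that $\phi$ lies in the image of $\bigoplus_{c\leq d}HC^c(A)$. A
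map $\theta:HP^*(B)\to HP^*(A)$ is {\it bounded\/} if there is a non-decreasing
function $D:\bb N\to\bb N$ such that
   $$\dim\theta(\phi)\leq D(\dim\phi)$$
for all $\phi$. We then call $D$ a {\it bound\/} for $\theta$.
\end{defs}

Every class has finite dimension. Pulling back along a homomorphism does not
increase the dimension, and a composite of bounded maps is bounded.

\begin{lem}\label{bounded}
Let $A,B$ be algebras and let
$\theta_C:HP^*(B\otimes C)\to HP^*(A\otimes C)$ be maps which are natural in
the algebra $C$. Then $\theta_k$ is bounded. In particular, $f^*$ is bounded
for every $f\in kk(A,B)$, and so are the isomorphism
$HP^*(\Omega A)\cong HP^*(A)$ and its inverse.
\end{lem}

\begin{proof}
Suppose $\theta_k$ is not bounded. Then there are $d$ and classes
$\phi_n\in HP^*(B)$ such that $\dim\phi_n\leq d$ and
$\dim\theta_k(\phi_n)\to\infty$. Represent $\phi_n$ by cyclic $c$-cocycles
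$\phi_{n,c}$, $c\leq d$. Take $C=k^{(\bb N)}$, so that
$B\otimes C=B^{(\bb N)}$. The formula
   $$\phi_c(b_0,\ldots,b_c)=\sum_n\phi_{n,c}(b_{0,n},\ldots,b_{c,n})$$
involves only finitely many non-zero terms and defines a cyclic $c$-cocycle on
$B^{(\bb N)}\otimes F$. The class $\phi=\sum_{c\leq d}[\phi_c]$ restricts to
$\phi_n$ on the $n$th summand. By naturality, $\theta_C(\phi)$ restricts to
$\theta_k(\phi_n)$ on the $n$th summand of $A^{(\bb N)}$. Therefore
$\dim\theta_k(\phi_n)\leq\dim\theta_C(\phi)$ for all $n$, a contradiction.

For the last assertion take $\theta_C=(f\otimes C)^*$, which is natural in $C$
by (K2), or take the loop isomorphism of $A\otimes C$ or its inverse.
\end{proof}

If $f$ has the form~\eqref{form}, then $f^*$ is the composite
   \begin{equation}\label{composite}
   HP^*(B)\xrightarrow{\ \beta_{m,r}\ }HP^*(B_{m,r})\xrightarrow{\ g^*\ }
   HP^*(J^mA)\xrightarrow{\ \alpha_m\ }HP^*(A).
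   \end{equation}
Here $\beta_{m,r}$ is made of loop isomorphisms and $v_{m,r}^*$, and $\alpha_m$
is made of $u_m^*$ and loop isomorphisms. These two maps do not depend on $f$.
This gives a uniform version of the lemma.

\begin{prop}\label{countable}
For any algebras $A,B$ there is a sequence of functions $D_0,D_1,\ldots$ such
that, for every $f\in kk(A,B)$, one of the $D_s$ is a bound for $f^*$.
\end{prop}

\begin{proof}
The maps $\alpha_m$ and $\beta_{m,r}$ are bounded by Lemma~\ref{bounded}, and
$g^*$ does not increase dimensions. So all morphisms of the form~\eqref{form}
with given $m$ and $r$ have a common bound. There are countably many pairs
$(m,r)$, and Theorem~\ref{explicit} applies.
\end{proof}

For the target $k$ the number of subdivisions plays no role.

\begin{lem}\label{spheres}
For every $m$ there is $d(m)$ such that all classes in $HP^*(k_{m,r})$,
$r\geq0$, have dimension at most $d(m)$.
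\end{lem}

\begin{proof}
Call a sequence of algebras $(E_n)$ {\it good\/} if the restriction map
   $$HP^*\Bigl(\bigoplus_nE_n\Bigr)\to\prod_nHP^*(E_n)$$
is bijective. For a good sequence, any classes $\phi_n\in HP^*(E_n)$ are
restrictions of one class, and so their dimensions are bounded. It is therefore
enough to show that $(k_{m,r_n})$ is good for every sequence $(r_n)$.

By excision and the five lemma, a termwise extension of good sequences is good.
The skeleta of $\sd^{r_n}S^m$ give a filtration of $k_{m,r_n}$ with $m+1$
steps. Its quotients are the algebras $E^{(S_{n,i})}$, where
$E=M_\infty k^{(\Delta^i,\partial\Delta^i)}$ and $S_{n,i}$ is the finite set of
non-degenerate $i$-simplices other than the base point. Fix $i$. By (K3) we
have $HP^*(E\otimes C)\cong HP^*(C)$, naturally in $C$. Moreover
$HP^*(k^{(S)})\cong F^S$ for every set $S$. Hence $(E^{(S_{n,i})})_n$ is good.
\end{proof}

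\section{Morphisms of unbounded length}

Put $L_n=k[z_1^{\pm1},\ldots,z_n^{\pm1}]$. It contains $\sigma^{\otimes n}$ as
an ideal.

\begin{lem}\label{torus}
Let $E$ be a unital algebra. Every class in $HP^*(E\otimes L_n)$ of dimension
less than $n$ restricts to zero on $E\otimes\sigma^{\otimes n}$.
\end{lem}

\begin{proof}
We may assume that $k=F$. Let $C(E)$ be the mixed complex of $E$, and let
$\dR(L_n)$ be the de Rham complex regarded as a mixed complex with $b=0$ and
$B=d$. By the Eilenberg--Zilber and Hochschild--Kostant--Rosenberg theorems
(\cite{Ka}, \cite[sections~3.4 and~4.3]{Lo}), the cyclic cohomology of
$E\otimes L_n$ is that of $C(E)\otimes\dR(L_n)$. This identification is
compatible with $S$ and natural in the smooth algebra $L_n$.

Write $\dR(L_n)=\Lambda\oplus N$, where $\Lambda$ is the part of multidegree
zero and $N$ is the sum of the other homogeneous parts. The differential
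vanishes on $\Lambda$, which has the basis
   $$\omega_I=\bigwedge_{i\in I}z_i^{-1}dz_i,\qquad I\subset\{1,\ldots,n\}.$$
Contraction with the Euler vector fields shows that $d$ is exact on $N$. So $N$
is free over $F[d]/(d^2)$, the mixed complex $C(E)\otimes N$ is induced, and
$S$ vanishes on its cyclic cohomology. Hence restriction to
$C(E)\otimes\Lambda$ gives an isomorphism
   $$HP^*(E\otimes L_n)\cong\bigoplus_IHP^*(C(E)\otimes\omega_I).$$
The complex $C(E)\otimes\omega_I$ is concentrated in degrees $\geq|I|$.
Therefore a class $\phi$ of dimension less than $n$ has zero component at
$I=\{1,\ldots,n\}$.

Let $e_i:E\otimes L_n\to E\otimes L_n/(z_i-1)$ be the quotient map. It sends
$\omega_I$ to zero if $i\in I$, and to the corresponding basis element
otherwise. So the image of $e_i^*$ is the sum of the components with
$i\notin I$. It follows that $\phi=\sum_ie_i^*\psi_i$ for some classes
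$\psi_i$. Each $e_i$ vanishes on $E\otimes\sigma^{\otimes n}$, and the lemma
follows.
\end{proof}

Let $\Omega_+=k\oplus\Omega$ be the unitalization of $\Omega$. Consider the
commutative algebras
   $$R_n=\Omega_+^{\otimes n}\otimes L_n,\qquad R=\bigoplus_{n\geq1}R_n.$$

\begin{thm}\label{unbounded}
There are morphisms $g_n\in kk(R,k)$, $n\geq1$, such that
   $$\dim g_n^*\tau\geq n.$$
The length of $g_n$ tends to infinity with $n$.
\end{thm}

\begin{proof}
The augmentations of $\Omega_+$ and $k[z^{\pm1}]$ are split by homomorphisms.
Hence the inclusions $\Omega\to\Omega_+$ and $\sigma\to k[z^{\pm1}]$ are split
monomorphisms in $kk$. By (K1) the same is true of
   $$\iota_n:\Omega^{\otimes n}\otimes\sigma^{\otimes n}\to R_n.$$
The source of $\iota_n$ is isomorphic to $k$ by (K3). So we can choose
$f_n\in kk(R_n,k)$ such that $f_n\iota_n$ is invertible. Then
$\iota_n^*f_n^*\tau\neq0$. As $\iota_n$ factors through
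$\Omega_+^{\otimes n}\otimes\sigma^{\otimes n}$, Lemma~\ref{torus} gives
$\dim f_n^*\tau\geq n$. Let $g_n$ be the projection $R\to R_n$ followed by
$f_n$. The class $g_n^*\tau$ restricts to $f_n^*\tau$ on $R_n$, and so its
dimension is at least $n$.

Suppose that $g_n$ has length $m$. By~\eqref{composite} and
Lemma~\ref{spheres}, we have $g_n^*\tau=\alpha_m(\psi)$ for a class $\psi$ with
$\dim\psi\leq d(m)$. If $D$ is a bound for $\alpha_m$, then $n\leq D(d(m))$.
Thus each $m$ occurs for only finitely many $n$.
\end{proof}

So the colimit over the iterated universal extensions which computes $kk(R,k)$
does not stabilize. No other choice of replacements does better.

\begin{cor}\label{picture}
Let $R',K'$ be algebras and let $u:\Omega^mR\to R'$, $v:K'\to\Omega^mk$ be
isomorphisms in $kk$, where $m\geq0$. Then only finitely many of the morphisms
$\Omega^mg_n$ have the form $v\circ g\circ u$ with $g:R'\to K'$ a homomorphism.
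\end{cor}

\begin{proof}
As in~\eqref{composite}, we then have $g_n^*\tau=\alpha g^*\beta(\tau)$, where
$\alpha$ and $\beta$ depend only on $u$ and $v$. The map $\alpha$ has a bound
$D$ by Lemma~\ref{bounded}. Hence $n\leq D(\dim\beta(\tau))$.
\end{proof}

\section{Sums and products in $kk$}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Suppose that $k\otimes\bb Q\neq0$. Then:
\begin{enumerate}
\item a countably infinite family of copies of $R$ has no coproduct in $kk$;
\item a countably infinite family of copies of $k$ has no product in $kk$.
\end{enumerate}
These families do not even have a weak coproduct or a weak product,
respectively.
\end{thm}

\begin{proof}
(1). Let $C$ be any algebra and let $i_n\in kk(R,C)$, $n\geq0$, be any
morphisms. By Lemma~\ref{bounded}, each $i_n^*$ has a bound $D_n$. Choose
integers $N(n)>D_n(n)$. We claim that no $h\in kk(C,k)$ satisfies
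$h\,i_n=g_{N(n)}$ for all $n$. Indeed, given such an $h$, put
$d=\dim h^*\tau$. By Theorem~\ref{unbounded},
   $$N(d)\leq\dim g_{N(d)}^*\tau=\dim i_d^*h^*\tau\leq D_d(d)<N(d),$$
which is absurd.

(2). Let $P$ be any algebra and let $p_n\in kk(P,k)$, $n\geq0$, be any
morphisms. Put $d_n=\dim p_n^*\tau$. Let $D_0,D_1,\ldots$ be the functions
given by Proposition~\ref{countable} for the pair $(R,P)$, and choose integers
$N(n)>D_n(d_n)$. Suppose that $h\in kk(R,P)$ satisfies $p_nh=g_{N(n)}$ for all
$n$. Some $D_s$ is a bound for $h^*$, and then
   $$N(s)\leq\dim g_{N(s)}^*\tau=\dim h^*p_s^*\tau\leq D_s(d_s)<N(s).$$
This is again absurd.
\end{proof}

\begin{cor}
If $k\otimes\bb Q\neq0$, then $kk$ is not equivalent to the homotopy category
of a model category.
\end{cor}

\begin{proof}
The homotopy category of a model category has all small products and
coproducts~\cite[1.3.11]{Ho}.
\end{proof}

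\begin{cor}
Suppose that $k\otimes\bb Q\neq0$ and that $G$ is a countable group. Then the
equivariant category $kk^G$ of~\cite{El} has neither countable coproducts nor
countable products.
\end{cor}

\begin{proof}
The functor $kk\to kk^G$ which equips an algebra with the trivial action has
the restriction functor as a left inverse~\cite{El}. So if a family of objects
of $kk$ has a coproduct in $kk^G$, the restriction of that coproduct is a weak
coproduct in $kk$. The same holds for products. Now apply Theorem~\ref{main}.
\end{proof}

The standard proof that idempotents split in a triangulated category uses
countable coproducts. In $kk$ the direct sum of algebras is enough for this
purpose. The argument follows Thomason's treatment of dense
subcategories~\cite{Th}.

\begin{prop}\label{idem}
The category $kk$ is idempotent complete for every $k$.
\end{prop}

\begin{proof}
By~\cite{BS}, $kk$ is a full triangulated subcategory of its idempotent
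completion. Let $X$ be the image there of an idempotent $e\in kk(A,A)$. The
functor $\Phi=-\otimes k^{(\bb N)}$ extends to the completion. Since
$k^{(\bb N)}\cong k\times k^{(\bb N)}$, there is a natural isomorphism
$\Phi\cong1\oplus\Phi$. Thus $Y=\Phi X$ satisfies $Y\cong X\oplus Y$. The cone
$W$ of $1-\Phi e$ belongs to $kk$ and is isomorphic to $Y\oplus Y[1]$. Hence
$W\cong X\oplus W$. So $X$ is the cone of a morphism $W\to W$, and it is
isomorphic to an object of $kk$.
\end{proof}

\begin{question}
Let $k$ be a field of positive characteristic. Does $kk$ have countable
coproducts?
\end{question}

\section{Large sums and matrix stability}

In this section $k$ is a field of arbitrary characteristic. All short exact
sequences of algebras are then extensions. Square zero algebras are
contractible, and so by excision every surjection with nilpotent kernel is
invertible in $kk$. For a cardinal $\kappa$ put $\beth_0(\kappa)=\kappa$,
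$\beth_{m+1}(\kappa)=2^{\beth_m(\kappa)}$ and
$\beth_\omega(\kappa)=\sup_m\beth_m(\kappa)$.

\begin{lem}\label{busby}
Let $I\to T\to A$ be an extension and let $q:I\to C$ be a surjective
homomorphism. Suppose that $|C|\leq\kappa$, where $\kappa$ is infinite. Then
there is a surjective homomorphism $p:A\to\bar A$ with $|\bar A|\leq2^\kappa$
such that $q\circ\partial:\Omega A\to C$ factors through $\Omega p$ in $kk$.
\end{lem}

\begin{proof}
Let $K=\kr q$. It is an ideal of $I$, but it need not be an ideal of $T$. Put
   $$K_1=\{x\in I\mid IxI\subset K\},\qquad
     N=\{t\in T\mid tI+It\subset K_1\},\qquad K_2=N\cap I.$$
These are ideals of $T$, and $K\subset K_1\subset K_2$. Moreover
$K_1^3\subset K$ and $K_2^2\subset K_1$. Hence the surjection
$\pi:C\to I/K_2$ has nilpotent kernel and is invertible in $kk$.

Left and right multiplication embed $T/N$ into
$\End_k(I/K_1)\times\End_k(I/K_1)^{\rm op}$. As $I/K_1$ is a quotient of $C$,
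we get $|T/N|\leq2^\kappa$. Let $\bar A=T/(N+I)$, and let $p:A\to\bar A$ be the
quotient map. The given extension maps to the extension
   $$I/K_2\to T/N\to\bar A.$$
If $\bar\partial$ is the boundary morphism of the latter, then
$\pi\circ q\circ\partial=\bar\partial\circ\Omega p$. Thus
$q\circ\partial=\pi^{-1}\circ\bar\partial\circ\Omega p$.
\end{proof}

\begin{thm}\label{card}
Let $A,B$ be algebras and let $\kappa$ be an infinite cardinal with
$|B|,|k|\leq\kappa$. Every $f\in kk(A,B)$ of length $m$ factors through a
surjective homomorphism $A\to\bar A$ with $|\bar A|\leq\beth_m(\kappa)$.
\end{thm}

\begin{proof}
We first prove the following assertion by induction on $m$. If $\lambda$ is
infinite and $q:J^mA\to C$ is a surjection with $|C|\leq\lambda$, then
$q\circ u_m$ factors through $\Omega^mp$ for a surjection $p:A\to\bar A$ with
$|\bar A|\leq\beth_m(\lambda)$.

This is clear for $m=0$. Given $q:J^{m+1}A\to C$, apply Lemma~\ref{busby} to
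the universal extension of $J^mA$. We get a surjection $q':J^mA\to C'$ with
$|C'|\leq2^\lambda$ and a morphism $h$ such that
   $$q\circ u_{m+1}=q\circ\partial_{J^mA}\circ\Omega u_m
     =h\circ\Omega(q'\circ u_m).$$
The induction hypothesis applies to $q'$, and
$\beth_m(2^\lambda)=\beth_{m+1}(\lambda)$.

Now write $f$ in the form~\eqref{form}. We have $|B_{m,r}|\leq\kappa$. Applying
the assertion to the surjection of $J^mA$ onto the image of $g$, we see that
$\Omega^mf$ factors through $\Omega^mp$. Since $\Omega$ is an autoequivalence,
$f$ factors through $p$.
\end{proof}

\begin{cor}
Let $X$ be a set with $|X|\geq\beth_\omega(|k|+\aleph_0)$. Then:
\begin{enumerate}
\item $kk(M_Xk,k)=0$, and so a corner inclusion $k\to M_Xk$ is not invertible
in $kk$;
\item the inclusions of the summands do not make $k^{(X)}$ a coproduct of
copies of $k$ in $kk$.
\end{enumerate}
\end{cor}

\begin{proof}
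By Theorem~\ref{card}, every morphism to $k$ factors through a quotient algebra
of cardinality less than $|X|$. The algebra $M_Xk$ is simple and has at least
$|X|$ elements, so its only such quotient is zero. On the other hand,
$kk(k,k)\cong KH_0(k)=\bb Z$ by~\cite[8.2.1]{CT}. This proves (1).

A quotient of $k^{(X)}$ of cardinality less than $|X|$ kills one of the
summands. Hence no morphism $k^{(X)}\to k$ restricts to the identity on every
summand. This proves (2).
\end{proof}

\section{Pullbacks in the homotopy theory of algebras}

In this section $k$ is again an arbitrary non-zero commutative ring. It is
proved in~\cite{ER} that the mapping spaces of $\Alg_h$ are given, naturally in
$A$, by
   $$\Map(A,B)\simeq Ex^\infty\Hom_{\Alg_k}(A,B\otimes k^\Delta).$$
These are the values of the homotopy invariant replacement of the representable
functor used in~\cite[section~4]{Gar2}. In particular, $0$ is a zero object of
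$\Alg_h$, and every element of $\pi_0\Map(A,B)$ is the class of a homomorphism.

An element of $\pi_1(\Map(A,k),0)$ is represented by a closed edge path in the
simplicial set $\Hom(A,k^\Delta)$, where edges may be traversed in either
direction. The number of edges now plays the role that the length played above.

\begin{lem}\label{winding}
There is a surjective homomorphism $w:\pi_1(\Map(\Omega,k),0)\to\bb Z$ such
that $|w(\gamma)|\leq r$ whenever $\gamma$ is represented by a path with $r$
edges.
\end{lem}

\begin{proof}
Let $\ell$ be a residue field of $k$ and put $\ell^\Delta=\ell\otimes k^\Delta$.
Each $x\in\ell^{\Delta^n}$ defines a homomorphism
$\phi_x:\Omega\to\ell^{\Delta^n}$, $a(t)\mapsto a(x)$.

We claim that every homomorphism $\phi:\Omega\to\ell^{\Delta^n}$ has this form.
Put $\omega=t^2-t$. If $\phi(\omega)=0$, then for $a\in\Omega$ we have
$\phi(a)^2=\phi(\omega)\phi(a^2/\omega)=0$. So $\phi=0=\phi_0$. If
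$\phi(\omega)\neq0$, then $a\mapsto\phi(a\omega)/\phi(\omega)$ is the unique
extension of $\phi$ to a homomorphism from $k[t]$ to the fraction field of
$\ell^{\Delta^n}$. The image $x$ of $t$ satisfies $x^2-x=\phi(\omega)$. Since
$\ell^{\Delta^n}$ is integrally closed, $x$ belongs to it, and $\phi=\phi_x$.
The element $x$ is unique unless $\phi=0$, in which case it is one of the
constants $0$ and $1$.

Define $\varepsilon:\ell\to\bb Z$ by $\varepsilon(1)=1$ and $\varepsilon(c)=0$
for $c\neq1$. For $x\in\ell^{\Delta^1}=\ell[t]$ set
   $$w(\phi_x)=\varepsilon(x(1))-\varepsilon(x(0))\in\{-1,0,1\}.$$
This is well defined, because the right hand side vanishes for constant $x$.
Every $2$-simplex of $\Hom(\Omega,\ell^\Delta)$ lifts to $\ell^\Delta$, where
$w$ is the coboundary of $\varepsilon$. So $w$ is a $1$-cocycle. Its pullback
to $\Hom(\Omega,k^\Delta)$ defines a homomorphism on the fundamental group
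which satisfies the required estimate. The inclusion $\Omega\subset k[t]$ is a
closed edge at $0$ on which $w$ equals $1$. Hence $w$ is surjective.
\end{proof}

\begin{thm}\label{pullback}
The diagram $0\to k\leftarrow0$ has no pullback in $\Alg_h$.
\end{thm}

\begin{proof}
Suppose that $L$ is a pullback. Then there are bijections
   $$\pi_0\Map(A,L)\cong\pi_1(\Map(A,k),0),$$
natural in $A$. Let $\gamma\in\pi_1(\Map(L,k),0)$ correspond to the identity of
$L$, and represent $\gamma$ by a path with $r$ edges. By naturality, every
element of $\pi_1(\Map(\Omega,k),0)$ equals $g^*\gamma$ for a homomorphism
$g:\Omega\to L$. It is therefore represented by a path with $r$ edges. Thus the
homomorphism $w$ of Lemma~\ref{winding} takes values in $[-r,r]$, which
contradicts its surjectivity.
\end{proof}

The next statement removes the hypotheses on the fibrations and on the ground
ring from the result of~\cite{ER} recalled in the introduction.

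\begin{cor}
There is no structure of a category of fibrant objects on $\Alg_k$ whose weak
equivalences are the polynomial homotopy equivalences.
\end{cor}

\begin{proof}
The localization of a category of fibrant objects at its weak equivalences is
an $\infty$-category with finite limits~\cite[section~7.5]{Ci}.
\end{proof}

\begin{rem}
Theorem~\ref{pullback} shows that the first step of the construction
in~\cite{Bu} cannot be carried out inside $\Alg_k$. The loop object of $k$
exists only after passing to ind-algebras or to simplicial functors on
algebras, as is done in~\cite{CT,Gar1,Gar2}.
\end{rem}

\end{document}
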